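\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hk}{\mathsf{H}}
\renewcommand{\epsilon}{\varepsilon}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Sharp lower bounds for Hankel operators]{Sharp lower bounds for Schatten norms\\ of Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Peller's theorem, the Schatten $p$-norm of a Hankel matrix is comparable with the M\"obius invariant Besov norm of its symbol. We determine the best constant in the lower bound for the Schatten norm for every real $p\geq 4$, and we show that the optimizers are exactly the matrices of rank one. We prove the same for Hankel forms on all standard weighted Bergman spaces, and $4$ is the smallest exponent above $2$ for which this holds for every weight. In the unweighted case, rank one matrices are not optimal if $1<p<7/2$ and $p\neq2$; the range $7/2\leq p<4$ is left open. A main step is a sharp $L^p$ inequality, valid for all $p\geq2$, for the restriction of polynomials in Gaussian variables to the moment curve.
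\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Hankel matrices are a basic tool in function theory, rational approximation, prediction theory and control; see the monograph \cite{Pe2}. Much of their usefulness comes from the fact that the size of their singular values can be read off from the smoothness of their symbols. This paper is about the constants in that correspondence.

We start from Peller's theorem. With a sequence $a=(a_n)_{n\geq0}$ of complex numbers one associates a matrix, acting in $\ell^2(\N_0)$, and a power series,
$$
\Hk(a) := (a_{j+k})_{j,k\geq0} \,,
\qquad
\varphi(z) := \sum_{n=0}^\infty a_n z^{n+1} \,.
$$
We write $\mathcal S_p$ for the Schatten class, with norm $\|T\|_p=(\Tr|T|^p)^{1/p}$, and $dm$ for area measure on the unit disk $\D$, normalized by $m(\D)=1$. Peller \cite{Pe1} proved that, for $1<p<\infty$, the matrix $\Hk(a)$ belongs to $\mathcal S_p$ if and only if $\varphi$ is analytic in $\D$ and
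\begin{equation}\label{eq:besov}
\int_\D |\varphi'(z)|^p (1-|z|^2)^{p-2}\,dm(z)
\end{equation}
is finite, and that this integral is comparable with $\Tr|\Hk(a)|^p$. Neither quantity changes when $\varphi$ is composed with an automorphism of $\D$, and \eqref{eq:besov} defines the standard M\"obius invariant norm of the Besov space \cite{ArFiPe}. We ask for the best constant in the bound of \eqref{eq:besov} by $\Tr|\Hk(a)|^p$.

For $p=2$ the two quantities are equal. Interpolation between this case and the bound $(1-|z|^2)|\varphi'(z)|\leq\|\Hk(a)\|$ shows that the best constant is at most $1$ for $p\geq2$. De la Salle \cite{dlS}, working with a dyadic Besov norm, found the order of growth of the constants in Peller's theorem as $p\to\infty$. Janson, Upmeier and Wallst\'en \cite{JaUpWa} showed that for $p=2,4,6$ the Schatten norm is an exact multiple of yet another Besov norm, defined by a double integral over the circle.

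For \eqref{eq:besov} itself we know of one sharp result with $p>2$, and it was stated in a different language. If $\varphi$ maps $\D$ conformally onto a domain $\Omega$, then, by the classical series for the torsional rigidity \cite{PoSz}, the rigidity of $\Omega$ is $\frac\pi2\Tr|\Hk(a)|^4$. Salahudinov \cite{Sa} proved that it is at least $\frac32$ times the integral over $\Omega$ of the squared conformal radius. This amounts to the constant $\frac13$ for $p=4$.

Our first theorem gives the best constant and all optimizers for every real $p\geq4$.

\begin{theorem}\label{hardy}
Let $4\leq p<\infty$. Then
$$
\sup\left\{ \int_\D |\varphi'(z)|^p (1-|z|^2)^{p-2}\,dm(z) :\ \Tr|\Hk(a)|^p = 1 \right\} = \frac1{p-1} \,.
$$
The supremum is attained precisely when $a_n=e^{i\theta}(1-|w|^2)w^n$ for some $w\in\D$ and $\theta\in\R$.
\end{theorem}

Thus the optimizers are the normalized Hankel matrices of rank one, whose symbols are fractional linear maps. The constant improves on the one from interpolation by the factor $p-1$.

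Theorem \ref{hardy} is one member of a family of inequalities, and the whole family enters its proof. Define $c_n(\sigma)$ by
$$
(1-x)^{-\sigma} = \sum_{n=0}^\infty c_n(\sigma)x^n \,.
$$
For $\sigma>1$ the weighted Bergman space $A^p_\sigma$ consists of the analytic functions on $\D$ with
$$
\|f\|_{A^p_\sigma}^p := \int_\D |f|^p\,d\mu_\sigma<\infty \,,
\qquad
d\mu_\sigma(z) := (\sigma-1)(1-|z|^2)^{\sigma-2}\,dm(z) \,.
$$
We let $A^p_1$ be the Hardy space, normalized so that $\|1\|_{A^p_1}=1$. When $p=2$ the definition extends to all $\sigma>0$ by declaring the functions $\sqrt{c_n(\sigma)}\,z^n$ to be an orthonormal basis. For $\nu,\tau>0$ we put
$$
\Hk_\nu(a) := \Big( \sqrt{c_j(\nu)c_k(\nu)}\; a_{j+k} \Big)_{j,k\geq0} \,,
\qquad
b_\tau(z) := \sum_{n=0}^\infty c_n(\tau)\,a_n z^n \,.
$$
Then $\Hk_\nu(a)$ is the matrix of the Hankel form on $A^2_\nu\times A^2_\nu$ that takes the value $a_{j+k}$ at $(z^j,z^k)$, and $b_{2\nu}$ is its natural symbol. In particular, $\Hk_1(a)=\Hk(a)$ and $b_2=\varphi'$. Peller's theorem extends to these forms, with unspecified constants; see \cite[Chapter 6]{Pe2} and \cite{JaPeRo}.

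\begin{theorem}\label{bergman}
Let $4\leq p<\infty$ and $\nu\geq\frac1p$. If $\Hk_\nu(a)\in\mathcal S_p$, then
\begin{equation}\label{eq:main}
\|b_{2\nu}\|_{A^p_{p\nu}} \leq \|\Hk_\nu(a)\|_p \,.
\end{equation}
Equality holds if $a_n=cw^n$ for some $c\in\C$ and $w\in\D$. When $\nu>\frac1p$, there are no other cases of equality.
\end{theorem}

For $\nu>\frac1p$ we also obtain an explicit remainder term; see \eqref{eq:remainder}.

\begin{remark}
Since $\sum_{j+k=n}c_j(\nu)c_k(\nu)=c_n(2\nu)$, we have $\|\Hk_\nu(a)\|_2=\|b_{2\nu}\|_{A^2_{2\nu}}$. Hence, for $p\geq4$,
$$
\|b_{2\nu}\|_{A^p_{p\nu}} \leq \|\Hk_\nu(a)\|_p \leq \|b_{2\nu}\|_{A^2_{2\nu}} \,.
$$
The inequality between the outer terms is known. For $2\nu>1$ it is the Wehrl-type inequality conjectured by Lieb and Solovej \cite{LiSo}. It was proved by Kulikov \cite{Ku} for $2\nu\geq1$, and by Llinares \cite{Ll} and Brevig, Kulikov, Seip and Zlotnikov \cite{BrKuSeZl} for $2\nu<1$. Theorem \ref{bergman} strengthens it, for $p\geq4$, by replacing the $\ell^2$-norm of the singular values with their $\ell^p$-norm.
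\end{remark}

The inequality between the outer terms holds for all $p\geq2$, so one might expect the same of \eqref{eq:main}. This is not the case.

\begin{proposition}\label{small}
There is a finitely supported sequence $a$ violating \eqref{eq:main} in each of the following situations:
\begin{enumerate}
\item[(a)] $\nu\geq\frac1p$ and $2<p<4-\frac1{\nu+1}$;
\item[(b)] $\nu=1$ and $1<p<2$.
\end{enumerate}
\end{proposition}

Consequently, for $p>2$, inequality \eqref{eq:main} holds for all $\nu\geq\frac1p$ if and only if $p\geq4$. In the setting of Theorem \ref{hardy}, rank one matrices are optimal for $p=2$ and for $p\geq4$, and they are not optimal for the other exponents in $(1,\frac72)$. We do not decide what happens for $\frac72\leq p<4$, nor do we find the best constant where rank one matrices fail to be optimal.

Let us describe the proof. Between the two sides of \eqref{eq:main} we insert the $L^p$-norm of a polynomial in Gaussian variables. Each of the two resulting inequalities is obtained by letting the weight parameter run from zero to its final value while a Gaussian perturbation is switched off. For the Schatten norm the derivative along this flow is a sum of errors in the trapezoidal rule for $\lambda^{p/2-1}$, and this is where $p\geq4$ is needed. For the Bergman norm the derivative is a quadratic form with weight $|f|^{p-2}$, where $f$ is analytic, and we exploit that the logarithm of this weight is harmonic away from the zeros of $f$. This second inequality, Theorem \ref{restriction}, holds for all $p\geq2$ and may be of independent interest.

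Several ingredients have precedents. Gaussian flows of this kind are familiar from hypercontractivity; see, for instance, \cite{Ja}. The inequality for the Schatten norm is in essence a statement about Hankel forms on Fock space, whose theory is due to Janson, Peetre and Rochberg \cite{JaPeRo}; for $p=4$ it reduces to their isometry between the $\mathcal S_4$-norm of such a form and the $L^4$-norm of its symbol. Harrell and Stubbe \cite{HaSt} used the trapezoidal rule to turn sum rules into trace inequalities. The identity \eqref{eq:bochner} below is of Bochner--Kodaira type, and its first instance is the disk version \cite{Ba} of an identity of Carlen \cite{Ca}. The continuation of Bergman norms past the Hardy space, and the fact that removing zeros decreases the continued norms, appear in \cite{BrKuSeZl}.

\section{A restriction inequality for analytic functions}\label{sec:restriction}

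This section does not involve Hankel matrices. We bound the Bergman norm of a polynomial along a curve in $\C^N$ by its Gaussian norm on the whole space.

\subsection{Definitions and main result}

Fix $N\in\N$ and let
$$
h(z) := (z,z^2,\ldots,z^N)
$$
be the moment curve. Let $\xi=(\xi_1,\ldots,\xi_N)$ be a vector of independent, rotation invariant complex Gaussian variables with $\E|\xi_m|^2=m$. Polynomials on $\C^N$ are understood to be holomorphic. Throughout the paper we abbreviate
$$
q:=\frac p2 \,,\qquad \delta(z):=1-|z|^2 \,.
$$

\begin{theorem}\label{restriction}
Let $2\leq p<\infty$ and $\sigma\geq1$. Then every polynomial $B$ on $\C^N$ satisfies
\begin{equation}\label{eq:restriction}
\|B(\sigma h)\|_{A^p_\sigma}^p \leq \E\,|B(\sqrt\sigma\,\xi)|^p \,.
\end{equation}
\end{theorem}

Constants give equality. The condition $p\geq2$ cannot be relaxed: for $B(y)=y_1$, inequality \eqref{eq:restriction} reads $\sigma^q\,\Gamma(\sigma)\leq\Gamma(\sigma+q)$, which is false for $0<q<1$ by the strict log-convexity of $\Gamma$.

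If $B$ is replaced by the exponential of a linear function, \eqref{eq:restriction} becomes an inequality of Lebedev--Milin type; see \cite{Bu}. The case $\sigma=1$ is a Gaussian counterpart, with optimal constant, of the local embedding problem for Hardy spaces of Dirichlet series, which was recently solved in \cite{Ch}. For contractivity of a different restriction operator, from the polydisk to its diagonal, see \cite{BrGoOrSe}. For even integers $p$, Theorem \ref{restriction} follows from the case $p=2$ applied to $B^q$, so the difficulty lies in the remaining exponents.

\subsection{Proof of Theorem \ref{restriction}}

We first extend integration against $\mu_t$ to all $t>0$. We call $u\in C(\overline\D)\cap W^{1,1}(\D)$ \emph{admissible} if it is $C^1$ on some annulus $\{1-\epsilon\leq|z|\leq1\}$. For such $u$, with $r=|z|$, we set
$$
\Lambda_t[u] := \int_\D \left( t\,u + \tfrac12\, r\,\partial_r u \right)\delta^{t-1}\,dm \,,
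\qquad
\dot\Lambda_t[u] := \frac{d}{dt}\Lambda_t[u] \,.
$$
An integration by parts in $r$ shows that $\Lambda_1[u]$ is the mean of $u$ over $\partial\D$ and that
\begin{equation}\label{eq:lambda}
\Lambda_t[u] = (t-1)\int_\D u\,\delta^{t-2}\,dm
\qquad\text{if}\ t>1 \ \text{or if}\ u|_{\partial\D}=0 \,.
\end{equation}
Moreover, for every $t>0$, the beta integral gives
\begin{equation}\label{eq:monomials}
\Lambda_t[|z|^{2k}] = \frac1{c_k(t)} \,,
\qquad
\Lambda_t[z^j\overline z^k]=0 \quad\text{for}\ j\neq k \,.
\end{equation}
Differentiating $(1-x)^{-t}$ with respect to $t$, we also record that
\begin{equation}\label{eq:cprime}
c_k'(t) = \sum_{m=1}^k \frac{c_{k-m}(t)}{m} \,.
\end{equation}

The following quantity will appear as the derivative along the flow. For a real admissible weight $W$ and functions $f$ and $g=(g_1,\ldots,g_N)$ analytic in a neighborhood of $\overline\D$, let
$$
Q_t(W;f,g) := \sum_{m=1}^N \frac1m\,\Lambda_t\!\left[ W\left( |g_m|^2 - 2\re\big(\overline f\,z^m g_m\big) \right)\right] - \dot\Lambda_t\!\left[ W|f|^2 \right].
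$$
We put $g_m:=0$ for $m>N$. By \eqref{eq:lambda} and $-\ln\delta=\sum_{m\geq1}|z|^{2m}/m$, we have, if $t>1$ or if $W|_{\partial\D}=0$,
\begin{equation}\label{eq:qintegral}
Q_t(W;f,g) = \int_\D W \left( (t-1)\sum_{m=1}^\infty \frac{|g_m-\overline z^m f|^2}{m} - |f|^2 \right)\delta^{t-2}\,dm \,.
\end{equation}

We will show that $Q_t$ is nonnegative for $W=|f|^{p-2}$. The reasons are different for $t\leq1$ and for $t>1$.

\begin{lemma}\label{below}
Let $p\geq2$ and $0<t\leq1$. Let $f,g_1,\ldots,g_N$ be polynomials and assume that $f$ has no zero on $\partial\D$. Then $Q_t(|f|^{p-2};f,g)\geq0$.
\end{lemma}

\begin{proof}
We first show that $Q_t(1;f,g)\geq0$ whenever $f$ and $g$ are analytic near $\overline\D$. Write $f=\sum_k\alpha_kz^k$ and $g_m=\sum_k\beta_{m,k}z^k$. By \eqref{eq:monomials} and completion of the square, with $c_k=c_k(t)$,
\begin{align*}
\Lambda_t\!\left[ |g_m|^2 - 2\re\big(\overline f z^m g_m\big)\right]
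& = \sum_{k\geq0} \left( \frac{|\beta_{m,k}|^2}{c_k} - \frac{2\re(\overline{\alpha_{k+m}}\,\beta_{m,k})}{c_{k+m}} \right) \\
& \geq - \sum_{k\geq m} \frac{c_{k-m}}{c_k^2}\,|\alpha_k|^2 \,.
\end{align*}
We divide by $m$ and sum. By \eqref{eq:cprime}, the result is at least $-\sum_k c_k'c_k^{-2}|\alpha_k|^2$, which equals $\dot\Lambda_t[|f|^2]$. This proves the claim.

Now let $f$ be as in the lemma. Let $f^\#$ be obtained from $f$ by replacing each linear factor $z-z_0$ with $z_0\in\D$ by $1-\overline{z_0}z$. Then $f^\#$ has no zero in $\overline\D$, and $|f^\#|\geq|f|$ in $\overline\D$ with equality on $\partial\D$. Hence $\omega:=(f^\#)^{q-1}$ has an analytic branch near $\overline\D$, and
$$
W_0:=|\omega|^2-|f|^{p-2}
$$
is admissible, nonnegative and zero on $\partial\D$. Since $t\leq1$, formula \eqref{eq:qintegral} gives $Q_t(W_0;f,g)\leq0$. As $Q_t$ is linear in the weight,
$$
Q_t(|f|^{p-2};f,g) = Q_t(1;\omega f,\omega g) - Q_t(W_0;f,g) \geq 0 \,. \qedhere
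$$
\end{proof}

For $t>1$ the two terms in \eqref{eq:qintegral} have opposite signs, and this argument breaks down. Instead we rewrite the series in \eqref{eq:qintegral} in a basis adapted to the point $z$ and bound each term separately.

\begin{lemma}\label{above}
The conclusion of Lemma \ref{below} also holds for $t>1$.
\end{lemma}

\begin{proof}
Put $g_0:=f$. For $z\in\D$ and $\phi$ analytic in $\D$, let
$$
L_z\phi := \sum_{m=0}^N g_m(z)\,\frac{\phi^{(m)}(0)}{m!} \,,
\qquad
\psi_z(\zeta) := \frac{\zeta-\overline z}{1-z\zeta} \,,
$$
and define $u_m(z):=L_z(\psi_z^m)$ for $m\geq0$. Each $u_m$ is a polynomial in $z$ and $\overline z$, and $u_0=f$.

Consider the Hilbert space of analytic functions $\phi$ on $\D$ with $\phi(\overline z)=0$ and squared norm $\int_\D|\phi'|^2\,dm<\infty$. The functions $(\zeta^m-\overline z^m)/\sqrt m$, $m\geq1$, form an orthonormal basis. By conformal invariance of the norm, so do the functions $\psi_z^m/\sqrt m$, $m\geq1$. Computing the norm of the bounded functional $L_z$ in both bases, we obtain
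$$
\sum_{m=1}^\infty \frac{|g_m(z)-\overline z^m f(z)|^2}{m} = \sum_{m=1}^\infty \frac{|u_m(z)|^2}{m} \,.
$$
Let us write
$$
\langle u,v\rangle := \int_\D u\,\overline v\,|f|^{p-2}\,d\mu_t \,,
\qquad \|u\|^2:=\langle u,u\rangle \,,
\qquad x_m := \|u_m\|^2 \,.
$$
We have $\sum_{m\geq1}(m\,c_m(t))^{-1}=-\int_\D\ln\delta\,d\mu_t=(t-1)^{-1}$, so \eqref{eq:qintegral} becomes
\begin{equation}\label{eq:qsum}
Q_t(|f|^{p-2};f,g) = \sum_{m=1}^\infty \frac1m\left( x_m - \frac{x_0}{c_m(t)} \right).
\end{equation}
It therefore suffices to prove that
\begin{equation}\label{eq:termwise}
x_m\geq \frac{x_0}{c_m(t)} \qquad\text{for all}\ m\geq1 \,.
\end{equation}

The functions $u_m$ are linked by first order operators. Let $\partial$ and $\overline\partial$ be the Wirtinger derivatives in $z$, let $\eta:=(q-1)f'/f$, and define, away from the zeros of $f$,
$$
D_m u := \delta\,\overline\partial u + m z u \,,
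\qquad
D_m^* u := -\delta\,(\partial+\eta)u + (t+m-1)\,\overline z u \,.
$$
Since $\overline\partial\psi_z(\zeta)=-(1-z\zeta)^{-1}=-\delta^{-1}(1+z\psi_z(\zeta))$ and since $L_z$ depends analytically on $z$, we have
\begin{equation}\label{eq:lowering}
D_0u_0=0 \,,\qquad D_m u_m = -m\,u_{m-1} \quad\text{for}\ m\geq1 \,.
\end{equation}
Because $\eta$ is analytic, $\nabla:=\partial+\eta$ commutes with $\overline\partial$. With
$$
T_m:=-\delta^2\,\nabla\overline\partial - m\,\delta z\,\nabla + (t+m)\,\delta\,\overline z\,\overline\partial \,,
$$
a direct computation gives
\begin{align*}
D_{m+1}D_{m+1}^* & = T_m + (t+m)\left(\delta+(m+1)|z|^2\right), \\
D_m^*D_m & = T_m - m\,\delta + m(t+m-1)|z|^2 \,,
\end{align*}
and therefore
\begin{equation}\label{eq:commutation}
D_{m+1}D_{m+1}^* = D_m^*D_m + t+2m \,.
\end{equation}

Next, we claim that
\begin{equation}\label{eq:adjoint}
\langle D_m u,v\rangle = \langle u,D_m^*v\rangle
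\end{equation}
whenever $u=P_1+\eta P_2$ and $P_1,P_2,v$ are polynomials in $z$ and $\overline z$. Indeed, with respect to $dm$, the difference of the two integrands is $(t-1)\,\overline\partial(u\,\overline v\,|f|^{p-2}\delta^{t-1})$. We integrate it over $\{|z|<r\}$ with disks of radius $\epsilon$ around the zeros of $f$ removed. The outer boundary contributes $O((1-r)^{t-1})$, which tends to zero since $t>1$. If $p>2$, then near a zero $z_0$ both integrands are $O(|z-z_0|^{p-4})$, hence integrable, and the small circles contribute $O(\epsilon^{p-2})$. If $p=2$, then $\eta=0$ and there are no singularities. This proves \eqref{eq:adjoint}.

From \eqref{eq:lowering}, \eqref{eq:commutation} and \eqref{eq:adjoint} we obtain, for $m\geq0$ and with $x_{-1}:=0$,
\begin{align}
\langle u_{m+1},D_{m+1}^*u_m\rangle & = -(m+1)\,x_m \,, \label{eq:pairing}\\
\|D_{m+1}^*u_m\|^2 & = m^2x_{m-1} + (t+2m)\,x_m \,. \label{eq:bochner}
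\end{align}
Thus, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:recursion}
(m+1)^2x_m^2 \leq x_{m+1}\left( m^2x_{m-1} + (t+2m)\,x_m \right).
\end{equation}
We deduce by induction that $(t+m)\,x_{m+1}\geq(m+1)\,x_m>0$ for all $m\geq0$. For $m=0$ this follows from \eqref{eq:recursion}, since $x_0>0$. If it holds with $m-1$ in place of $m$, then $x_m>0$ and the last factor in \eqref{eq:recursion} is at most
$$
\big( m(t+m-1)+t+2m \big)\,x_m = (m+1)(t+m)\,x_m \,,
$$
which gives the assertion for $m$. Since $c_{m+1}(t)/c_m(t)=(t+m)/(m+1)$, inequality \eqref{eq:termwise} follows.
\end{proof}

With both lemmas at hand we can run the flow.

\begin{proof}[Proof of Theorem \ref{restriction}]
We may assume that $B\not\equiv0$. The function $U:=|B|^p$ is $C^2$, it grows polynomially together with its derivatives, and
$$
\partial_m U = q\,|B|^{p-2}\,\overline B\,\partial_mB \,,
\qquad
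\partial_m\overline\partial_m U = q^2\,|B|^{p-2}\,|\partial_mB|^2 \,,
$$
where $\partial_m=\partial/\partial y_m$. Let $V(t,y):=\E\,U(y+\sqrt{\sigma-t}\,\xi)$ for $t\leq\sigma$. This function is smooth for $t<\sigma$, where it satisfies $\partial_tV=-\sum_m m\,\partial_m\overline\partial_mV$, and $V(t,\cdot)\to U$ locally in $C^1$ as $t\to\sigma$. We consider
$$
M(t) := \Lambda_t\big[ V(t,t\,h) \big] \,,\qquad 0<t\leq\sigma \,.
$$
It is continuous on $(0,\sigma]$ and smooth on $(0,\sigma)$, and $M(\sigma)$ is the left side of \eqref{eq:restriction}.

To find the limit as $t\to0$, note that $t\,\delta^{t-1}\,dm$ is a probability measure and that, uniformly in $z\in\D$,
\begin{align*}
V(t,th(z)) & = V(0,0)+O(t) \,, \\
\tfrac12\,r\partial_r\big(V(t,th(z))\big) & = t\,\re\sum_{m=1}^N m\,z^m\,\partial_mV(t,0) + O(t^2) \,.
\end{align*}
The sum has mean zero on every circle centered at the origin. Hence $M(t)\to V(0,0)$, which is the right side of \eqref{eq:restriction}.

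For $0<t<\sigma$ we introduce the random polynomials
\begin{equation}\label{eq:fg}
f(z) := B(th(z)+y) \,,
\quad
g_m(z) := q\,m\,(\partial_mB)(th(z)+y) \,,
\quad
y=\sqrt{\sigma-t}\,\xi \,.
\end{equation}
Almost surely $f$ has no zero on $\partial\D$. Indeed, the exceptional values of $y$ form the image of $\{B=0\}\times\partial\D$ under a smooth map, and this set has Hausdorff dimension at most $2N-1$. By the formulas above, $V(t,th)=\E|f|^p$ and
$$
\frac{d}{dt}V(t,th) = -\,\E\sum_{m=1}^N \frac1m\,|f|^{p-2}\left( |g_m|^2-2\re\big(\overline f z^mg_m\big) \right).
$$
Interchanging $\E$ with $\Lambda_t$ and $\dot\Lambda_t$, we find $M'(t)=-\E\,Q_t(|f|^{p-2};f,g)$. By Lemmas \ref{below} and \ref{above} this is nonpositive, and so
\begin{equation}\label{eq:flow}
\E\,|B(\sqrt\sigma\,\xi)|^p - \|B(\sigma h)\|_{A^p_\sigma}^p = \int_0^\sigma \E\,Q_t(|f|^{p-2};f,g)\,dt \geq 0 \,.
\end{equation}

It remains to justify the interchange, which is immediate for $p=2$. The polynomials in \eqref{eq:fg} have bounded degree and their coefficients grow polynomially in $y$. By Fubini's theorem it is therefore enough to show, for $p>2$, $s>0$ and polynomials $f\not\equiv0$ of degree at most $d$, that
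\begin{equation}\label{eq:fubini}
\int_\D |f|^{p-3}|f'|\,\delta^{s-1}\,dm \leq C_{p,s,d}\,\|f\|_\infty^{p-2} \,,
\end{equation}
where $\|f\|_\infty=\max_{\overline\D}|f|$. (The logarithm in $\dot\Lambda_t$ is absorbed by choosing $s<t$.) We have $|f'/f|\leq\sum_j|z-z_j|^{-1}$, where the $z_j$ are the zeros of $f$. If $|z_j|>2$, then $|f|^{p-2}|z-z_j|^{-1}\leq\|f\|_\infty^{p-2}$ on $\D$. If $|z_j|\leq2$, then $|f(z)|\leq C_d\|f\|_\infty|z-z_j|$ on $\D$, so the same expression is at most a constant times $\|f\|_\infty^{p-2}|z-z_j|^{p-3}$. Since $p-3>-1$, the arc length integrals of $|z-z_j|^{p-3}$ over the circles $|z|=r\leq1$ are bounded uniformly in $r$ and $z_j$. This proves \eqref{eq:fubini}.
\end{proof}

\subsection{A remainder term}

To identify the optimizers in Theorem \ref{bergman} we keep the term $m=2$ in \eqref{eq:qsum}. For $t>1$, $\tau:=t/q$ and $f$ analytic in $\D$, we set
$$
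R_t(f) := \frac{(q-1)^2}{2(t+1)^2\tau^2(\tau+1)^2} \int_\D |f|^{p-4}\,\big| \tau ff''-(\tau+1)(f')^2 \big|^2\,\delta^4\,d\mu_t \,.
$$

\begin{lemma}\label{deficit}
Let $p\geq4$, $t>1$ and $\tau=t/q$. Let $f,g_1,\ldots,g_N$ be as in Lemma \ref{below} and assume, in addition, that
\begin{equation}\label{eq:jets}
\sum_{m\geq1} z^{m-1}g_m = \frac{f'}{\tau} \,,
\qquad
\sum_{m\geq2} (m-1)z^{m-2}g_m = \frac{f''}{\tau(\tau+1)} \,.
\end{equation}
Then $Q_t(|f|^{p-2};f,g)\geq R_t(f)$.
\end{lemma}

\begin{proof}
We use the notation from the proof of Lemma \ref{above} and denote the two functions in \eqref{eq:jets} by $F_1$ and $F_2$. We have $\psi_z=-\overline z+\delta\,k_z$ with $k_z(\zeta)=\zeta/(1-z\zeta)$, and \eqref{eq:jets} says that $L_zk_z=F_1$ and $L_z(k_z^2)=F_2$. Hence
$$
u_1 = -\overline zf+\delta F_1 \,,
\qquad
u_2 = \overline z^2f-2\,\overline z\,\delta F_1+\delta^2F_2 \,.
$$
Since $\nabla f=qf'=tF_1$, we have $D_1^*u_0=-t\,u_1$, and \eqref{eq:bochner} gives $x_1=x_0/t$. Moreover, $\nabla u_1=-(t+1)\overline zF_1+\delta\,\nabla F_1$, and so
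\begin{align*}
(t+1)u_2+D_2^*u_1 & = \delta^2\big( (t+1)F_2-\nabla F_1 \big) \\
& = \frac{(q-1)\,\delta^2}{\tau(\tau+1)}\cdot\frac{\tau ff''-(\tau+1)(f')^2}{f} \,.
\end{align*}
The squared norm of the right side is $2(t+1)^2R_t(f)$. By \eqref{eq:pairing} and \eqref{eq:bochner}, that of the left side is
$$
(t+1)^2x_2-4(t+1)x_1+x_0+(t+2)x_1 = (t+1)^2\left( x_2-\frac{x_0}{c_2(t)} \right).
$$
Thus the term $m=2$ in \eqref{eq:qsum} equals $R_t(f)$. The other terms are nonnegative by \eqref{eq:termwise}.
\end{proof}

\section{Trace inequalities for Hankel matrices}\label{sec:trace}

We now bound the Gaussian norm of a particular polynomial by a Schatten norm. In this section $a_n=0$ for $n>N$. We regard $a$ as a vector in $\C^{N+1}$ and $\Hk_\nu(a)$ as a square matrix of size $N+1$. Let $S$ be the backward shift, $(Sa)_n=a_{n+1}$, so that $S^{N+1}=0$. For $y\in\C^N$ we define
\begin{equation}\label{eq:ba}
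a(y) := \exp\left( \sum_{m=1}^N \frac{y_m}{q\,m}\,S^m \right)a \,,
\qquad
B_a(y) := \big(a(y)\big)_0 \,.
\end{equation}
Both are polynomials in $y$.

\begin{proposition}\label{trace}
Let $4\leq p<\infty$ and $\nu>0$. Then
$$
\E\,|B_a(\sqrt{p\nu}\,\xi)|^p \leq \Tr|\Hk_\nu(a)|^p \,.
$$
\end{proposition}

The proof rests on the following bound for the complex Hessian of the Schatten norm.

\begin{lemma}\label{levi}
Let $p\geq4$. The function $X\mapsto\Tr|X|^p$ is $C^2$ on square matrices, and for all $X$ and $Y$,
$$
\frac{\partial^2}{\partial\zeta\,\partial\overline\zeta}\Big|_{\zeta=0}\Tr|X+\zeta Y|^p
\leq \frac{q^2}2\left( \Tr\,(X^*X)^{q-1}Y^*Y + \Tr\,(XX^*)^{q-1}YY^* \right).
$$
\end{lemma}

\begin{proof}
We use the following consequence of the Daleckii--Krein formula \cite[Theorem V.3.3]{Bh}. If $\Phi\in C^2(\R)$, then $R\mapsto\Tr\Phi(R)$ is $C^2$ on Hermitian matrices. Its gradient is $\Phi'(R)$, and its Hessian at $R=\diag(\lambda_i)$ is the quadratic form $Z\mapsto\sum_{i,j}\Phi'[\lambda_i,\lambda_j]\,|Z_{ij}|^2$, where $\Phi'[\lambda_i,\lambda_j]$ is the divided difference of $\Phi'$. We apply this to $\Phi(\lambda)=|\lambda|^q$, which is $C^2$ because $q\geq2$.

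By the singular value decomposition we may assume that $X=\diag(\sqrt{\lambda_i})$. Then
$$
|X+\zeta Y|^2 = X^2+\zeta XY+\overline\zeta\,Y^*X+|\zeta|^2\,Y^*Y \,,
$$
and the coefficient of $|\zeta|^2$ in the Taylor expansion of $\Tr|X+\zeta Y|^p$ is
$$
\sum_{i,j}\big( \Phi'(\lambda_j)+\lambda_i\,\Phi'[\lambda_i,\lambda_j] \big)|Y_{ij}|^2
= q^2\sum_{i,j}|Y_{ij}|^2\int_0^1\big( \theta\lambda_i+(1-\theta)\lambda_j \big)^{q-1}d\theta \,.
$$
Here we used that the factor on the left is the divided difference of $\lambda\,\Phi'(\lambda)=q\lambda^q$. Since $\lambda^{q-1}$ is convex, the integral is at most $\frac12(\lambda_i^{q-1}+\lambda_j^{q-1})$, which gives the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trace}]
For $0\leq s\leq\nu$ let
$$
G(s,y):=\Tr|\Hk_s(a(y))|^p \,,
\qquad
K(s):=\E\,G\big(s,\sqrt{p(\nu-s)}\,\xi\big) \,.
$$
Since $c_0(0)=1$ and $c_j(0)=0$ for $j\geq1$, the inequality to be proved is $K(0)\leq K(\nu)$. The function $G$ is continuous and grows polynomially in $y$. For $s>0$ it is $C^2$, with polynomially growing derivatives. Hence $K$ is continuous on $[0,\nu]$, and on $(0,\nu)$ its derivative is the expectation of
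\begin{equation}\label{eq:heat}
\partial_sG - p\sum_{m=1}^N m\,\partial_m\overline\partial_mG \,.
\end{equation}
We show that \eqref{eq:heat} is nonnegative at every point.

Fix $s>0$ and $y$, and put $\tilde a:=a(y)$, $X:=\Hk_s(\tilde a)$ and $Y_m:=\Hk_s(S^m\tilde a)$. With $\Delta:=\diag(c_j'(s)/c_j(s))$ we have $\partial_sX=\frac12(\Delta X+X\Delta)$, and therefore
$$
\partial_sG = q\Tr\,(X^*X)^{q-1}X^*\Delta X + q\Tr\,(XX^*)^{q-1}X\Delta X^* \,.
$$
By \eqref{eq:cprime},
$$
\sum_j c_j'(s)\,\overline{\tilde a_{j+k}}\,\tilde a_{j+l} = \sum_{m=1}^N\frac1m\sum_i c_i(s)\,\overline{\tilde a_{i+m+k}}\,\tilde a_{i+m+l}
\qquad\text{for all}\ k,l \,.
$$
This means that $X^*\Delta X=\sum_m m^{-1}Y_m^*Y_m$. Since $X$ and $Y_m$ are symmetric, taking transposes gives $X\Delta X^*=\sum_m m^{-1}Y_mY_m^*$. Consequently,
$$
\partial_sG = \sum_{m=1}^N\frac qm\,J_m \,,
\qquad
J_m := \Tr\,(X^*X)^{q-1}Y_m^*Y_m + \Tr\,(XX^*)^{q-1}Y_mY_m^* \,.
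$$
On the other hand, $X$ depends analytically on $y$, and $\partial_mX=(qm)^{-1}Y_m$. Lemma \ref{levi} therefore yields $\partial_m\overline\partial_mG\leq J_m/(2m^2)$. As $p=2q$, the expression \eqref{eq:heat} is nonnegative.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We combine the inequalities of the two previous sections, first for finitely supported sequences and then in general.

\subsection{Proof of Theorem \ref{bergman}}

Put $\sigma:=p\nu\geq1$. We will prove the stronger inequality
\begin{equation}\label{eq:remainder}
\|b_{2\nu}\|_{A^p_\sigma}^p + \int_1^\sigma R_t(b_{t/q})\,dt \leq \Tr|\Hk_\nu(a)|^p \,.
\end{equation}

Assume first that $a_n=0$ for $n>N$, and let $B=B_a$ be given by \eqref{eq:ba}. With $\tau=t/q$ we have $\exp(\tau\sum_{m=1}^Nz^mS^m/m)=(1-zS)^{-\tau}$, because $S^{N+1}=0$. Thus the polynomials in \eqref{eq:fg} are
$$
f(z) = \big( (1-zS)^{-\tau}a(y) \big)_0 \,,
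\qquad
g_m(z) = \big( S^m(1-zS)^{-\tau}a(y) \big)_0 \,.
$$
For $y=0$ we get $f=b_\tau$, and in particular $B(\sigma h)=b_{2\nu}$. The identities
$$
\sum_{m\geq1}z^{m-1}S^m = S(1-zS)^{-1} \,,
\qquad
\sum_{m\geq2}(m-1)z^{m-2}S^m = S^2(1-zS)^{-2}
$$
show that \eqref{eq:jets} holds. By Proposition \ref{trace}, formula \eqref{eq:flow} and Lemmas \ref{below} and \ref{deficit},
$$
\Tr|\Hk_\nu(a)|^p - \|b_{2\nu}\|_{A^p_\sigma}^p \geq \int_1^\sigma \E\,R_t(f)\,dt \,.
$$
For fixed $z$, the integrand in $R_t(f)$ has the form $|P_1(y)|^{p-4}|P_2(y)|^2$ with polynomials $P_1$ and $P_2$. Since $p\geq4$, it is subharmonic on every complex line in $\C^N$. The law of $\xi$ is invariant under $\xi\mapsto e^{i\theta}\xi$, so the expectation of this function is at least its value at $y=0$. Hence $\E R_t(f)\geq R_t(b_{t/q})$, which proves \eqref{eq:remainder} for finitely supported $a$.

Now let $a$ be any sequence with $\Hk_\nu(a)\in\mathcal S_p$, and let $a^{(N)}_n:=(1-n/N)_+\,a_n$. With $U_\theta:=\diag(e^{ij\theta})$, the matrix $\Hk_\nu(a^{(N)})$ is the average of $U_\theta\Hk_\nu(a)U_\theta$ against the Fej\'er kernel. Therefore
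$$
\|\Hk_\nu(a^{(N)})\|_p\leq\|\Hk_\nu(a)\|_p \,.
$$
The first row of $\Hk_\nu(a)$ is bounded, so $a_n$ grows at most polynomially. It follows that each $b_\tau$ is analytic in $\D$ and is the locally uniform limit of the corresponding polynomials for $a^{(N)}$. By Fatou's lemma (and, when $\sigma=1$, the lower semicontinuity of the Hardy norm), \eqref{eq:remainder} passes to the limit. This proves \eqref{eq:main}.

If $a_n=cw^n$ with $w\in\D$, then $\Hk_\nu(a)=c\,vv^T$ with $v_j=\sqrt{c_j(\nu)}\,w^j$, so $\|\Hk_\nu(a)\|_p=|c|(1-|w|^2)^{-\nu}$. Also $b_{2\nu}(z)=c\,(1-wz)^{-2\nu}$, and
$$
\|b_{2\nu}\|_{A^p_\sigma}^p = |c|^p\,\|(1-wz)^{-\sigma}\|_{A^2_\sigma}^2 = |c|^p(1-|w|^2)^{-\sigma} \,.
$$
Thus equality holds in \eqref{eq:main}.

Conversely, let $\sigma>1$ and assume that $a\neq0$ gives equality. By \eqref{eq:remainder} there is a $t\in(1,\sigma)$ with $R_t(b_\tau)=0$, where $\tau=t/q$. Since $b_\tau\not\equiv0$, this means that $\tau b_\tau b_\tau''=(\tau+1)(b_\tau')^2$. Equivalently, on a small disk where $b_\tau$ has no zeros, a branch of $b_\tau^{-1/\tau}$ has vanishing second derivative. It therefore equals $\alpha+\beta z$ with $(\alpha,\beta)\neq(0,0)$. Taking logarithmic derivatives, we find that
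$$
(\alpha+\beta z)\,b_\tau'+\tau\beta\,b_\tau=0
$$
on this disk, and hence on $\D$. Since $(n+1)c_{n+1}(\tau)=(n+\tau)c_n(\tau)$, a comparison of coefficients gives $\alpha a_{n+1}+\beta a_n=0$ for all $n\geq0$. As $a\neq0$, we have $\alpha\neq0$ and $a_n=a_0w^n$ with $w=-\beta/\alpha$. Finally, the first row of $\Hk_\nu(a)$ is square summable, that is, $\sum_jc_j(\nu)|w|^{2j}<\infty$, and this forces $|w|<1$. \qed

\subsection{Proof of Theorem \ref{hardy}}

We take $\nu=1$ in Theorem \ref{bergman}. Then $\Hk_1(a)=\Hk(a)$ and $b_2=\varphi'$, and $\|\varphi'\|_{A^p_p}^p$ is $p-1$ times the integral \eqref{eq:besov}. For $a_n=cw^n$ the normalization $\|\Hk(a)\|_p=1$ means that $|c|=1-|w|^2$. \qed

\subsection{Proof of Proposition \ref{small}}

For part (a) we take $a=(1,0,\epsilon,0,\ldots)$ with small $\epsilon>0$. The nonzero singular values of $\Hk_\nu(a)$ are $1+c_2(\nu)\epsilon^2+O(\epsilon^4)$, $\nu\epsilon$ and a third one of order $\epsilon^2$. Since $p>2$,
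$$
\Tr|\Hk_\nu(a)|^p = 1+\frac{p\nu}2\,(\nu+1)\,\epsilon^2+o(\epsilon^2) \,.
$$
On the other hand, $b_{2\nu}(z)=1+c_2(2\nu)\epsilon z^2$, and
$$
\|b_{2\nu}\|_{A^p_{p\nu}}^p = \|b_{2\nu}^q\|_{A^2_{p\nu}}^2 = 1+\frac{p\nu}2\,\frac{(2\nu+1)^2}{p\nu+1}\,\epsilon^2+O(\epsilon^4) \,.
$$
So \eqref{eq:main} fails for small $\epsilon$ if $(2\nu+1)^2>(\nu+1)(p\nu+1)$, that is, if $p<4-\frac1{\nu+1}$.

For part (b) we take $\varphi(z)=z^2$. Then $\Tr|\Hk(a)|^p=2$, and
$$
\rho(p) := \frac{\|\varphi'\|_{A^p_p}^p}{\Tr|\Hk(a)|^p} = \frac{2^{p-1}\,\Gamma(p)\,\Gamma(\frac p2+1)}{\Gamma(\frac{3p}2)}
$$
satisfies $\rho(1)=\rho(2)=1$. From $(\ln\Gamma)''(x)=\int_0^\infty se^{-xs}(1-e^{-s})^{-1}\,ds$ we obtain
$$
(\ln\rho)''(p) = \int_0^\infty e^{-ps}\left( \gamma(s)+\tfrac12\gamma(2s)-\tfrac32\gamma(\tfrac23s) \right)ds \,,
\qquad
\gamma(s):=\frac s{e^s-1} \,.
$$
Since $\gamma$ is strictly decreasing, the integrand is negative. Thus $\ln\rho$ is strictly concave, and $\rho(p)>1$ for $1<p<2$. \qed

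\subsection{What the method does not give}

Theorem \ref{restriction} holds for all $p\geq2$, but the convexity step in Lemma \ref{levi} is reversed for $2<p<4$. To treat the exponents $4-\frac1{\nu+1}\leq p<4$ along the same lines, one would have to show that the gain in Lemmas \ref{below} and \ref{above} compensates for this loss. We have not been able to do so. In particular, we do not know whether Theorem \ref{hardy} holds for $\frac72\leq p<4$. Our arguments also give no information on the best constant in the opposite inequality of Peller's theorem, which bounds the Schatten norm from above.

\end{document}
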